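# The Smoothed Satisfaction of the Condorcet Criterion: Sharp Rates, With and Without Strict Positivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Xia (2021) proved that the smoothed satisfaction of the Condorcet criterion under an integer scoring rule falls into one of four asymptotic classes, provided that every ranking has probability bounded away from zero. We sharpen all four classes, for all real scoring vectors and for elimination rules. We determine both exponential rates, prove that the constant case converges, and identify its limit. We show that the $\Theta(n^{-1/2})$ case equals $\binom{n}{n/2}2^{-n}$ up to an exponentially small term, whatever the rule and the model.

We then remove positivity. For integer rules and finite sets of distributions we give the complete list of rates. Its polynomial entries are $\widetilde\Theta(n^{-\alpha})$ with $\alpha$ rational and $1-\Theta(n^{-\beta})$ with $\beta$ a dyadic rational, and every such positive exponent occurs. For arbitrary closed sets a continuum of rates occurs, but the exponential rate of the violation probability still has an exact formula.

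## 1 Introduction

No voting rule satisfies all desirable axioms, so it is natural to compare rules by how often they fail. Smoothed analysis [8] does this without committing to one distribution of votes. In the framework of Xia [2], an adversary assigns to each of $n$ agents a distribution over rankings from a set $\Pi$, and the votes are drawn independently. The *Condorcet criterion* (CC) asks a rule $r$ to elect the Condorcet winner whenever there is one. Its smoothed satisfaction is
$$S_n=\inf_{\vec\pi\in\Pi^n}\Pr\nolimits_{P\sim\vec\pi}(r\text{ satisfies CC at }P).$$

The main theorem of Xia [1] treats integer positional scoring rules and closed, strictly positive $\Pi$. It says that $S_n$ is $1-e^{-\Theta(n)}$, bounded away from $0$ and $1$, $\Theta(n^{-1/2})$, or $e^{-\Theta(n)}$. This does not distinguish two rules in the same class, and it excludes noise under which some rankings never appear.

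**What are the exact rates, and which rates are possible without strict positivity?**

**Example 1 (Plurality).** Let $\Pi=\{\pi\}$, where $\pi$ is one of the following distributions.

| | 123 | 132 | 231 | 321 | 213 | 312 |
|---|---|---|---|---|---|---|
| $\pi^1$ | 1/5 | 1/5 | 1/4 | 1/4 | 1/20 | 1/20 |
| $\pi^2$ | 1/8 | 1/8 | 3/8 | 1/8 | 1/8 | 1/8 |

For even $n$, [1] gives $S_n=\Theta(n^{-1/2})$ and $S_n=1-e^{-\Theta(n)}$, respectively. We will obtain $\binom n{n/2}2^{-n}+e^{-\Theta(n)}$ and $1-\Theta\big(n^{-1/2}(15/16)^{n/2}\big)$.

### 1.1 Our Contributions

The number $m\ge3$ of alternatives is fixed throughout.

**First, sharp rates (Theorem 1).** For strictly positive $\Pi$, real scores and arbitrary tie-breaking, we prove the right column below, with formulas for $I,k,\ell,J$.

| Case | [1] | This paper |
|---|---|---|
| Very likely (VL) | $1-e^{-\Theta(n)}$ | $1-\Theta(n^{-k/2}e^{-nI})$ |
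| Medium (M) | between two constants | $\ell+o(1)$ |
| Unlikely (U) | $\Theta(n^{-1/2})$ | $\binom n{n/2}2^{-n}+e^{-\Theta(n)}$ |
| Very unlikely (VU) | $e^{-\Theta(n)}$ | $e^{-nJ-\Theta(\log n)}$ |

**Second, no positivity (Theorems 2 and 3).** The four-class theorem is false without strict positivity. Theorem 2 replaces it for all finite $\Pi$ and identifies exactly which polynomial exponents can occur. Theorem 3 shows that finiteness cannot be dropped there, and gives the exponential rate of $1-S_n$ under no assumption on $\Pi$.

**Beyond CC.** Theorem 2 rests on a new categorization lemma (Lemma 1). It applies to every axiom described by integer linear inequalities, including participation.

### 1.2 Related Work and Discussions

**Smoothed social choice.** The closest work is [1], whose Theorems 1 and 2 we strengthen. The conditions for the four cases, almost Condorcet winners, and the role of parity come from there. Its categorization lemma relies on the estimates for Poisson multinomial variables in [3]. These need strict positivity, which [4] names as the main limitation of the model. Flanigan, Halpern and Psomas [5] ask what happens when some rankings have small or zero probability, and prove bounds for other axioms under Mallows noise.

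**I.i.d. votes.** Gaussian limits under impartial culture are classical [7]. Caizergues et al. [6] derive precise asymptotics for the probability that a given alternative is the Condorcet winner under one distribution with full support. There is no adversary in these works.

**Techniques.** Exponential tilting and dominating points are standard [9, 10]. Exponents given by the divergence from a convex hull are familiar from arbitrarily varying sources [11]. Our examples use the known fact that issue-by-issue majority selects the Condorcet winner under suitable separable preferences (see [18]).

## 2 Preliminaries

Let $q=m!$ and $\mathbb N=\{0,1,\dots\}$. Vectors in $\mathbb R^q$ are indexed by rankings, $|x|$ is the sum of the coordinates, and $\|x\|$ is the Euclidean norm. Let $\Delta$ be the probability simplex and $\Delta_\epsilon$ the part of it where all entries are at least $\epsilon$. The nonempty set $\Pi$ is *strictly positive* if $\Pi\subseteq\Delta_\epsilon$ for some $\epsilon>0$. The histogram $X$ of the random profile is a *Poisson multinomial variable* (PMV).

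Let $K$ be the closed convex hull of $\Pi$. The probability of an event is affine in each $\pi_j$, so replacing $\Pi$ by $K$ does not change $S_n$. Positive constants $c,C$ may change from line to line and never depend on $n$ or $\vec\pi$.

**Majorities.** Let $w_{ab}(x)$ be the weight of the rankings with $a\succ b$ minus the weight of those with $b\succ a$. The forms $w_{ab}$, $a<b$, are linearly independent, because an adjacent swap changes only one of them. An alternative $a$ is the *Condorcet winner* if $w_{ab}>0$ for all $b\neq a$, and a *weak* Condorcet winner if $w_{ab}\ge0$ for all $b\neq a$. Two alternatives are *almost Condorcet winners* (ACWs) if they tie and both beat all others.

**Rules.** A scoring vector is a nonincreasing, nonconstant real vector. A *positional scoring rule* elects all alternatives of maximum total score. A *multi-round score-based elimination* (MRSE) rule has a scoring vector for each number of remaining alternatives and removes an alternative of minimum score in each round. It elects every alternative that survives under some way of breaking ties. We write $\bar r$ for a rule of either kind, extended to $\mathbb R^q$. A *refinement* $r$ returns a nonempty subset of $\bar r(P)$. It satisfies CC at $P$ if there is no Condorcet winner or the Condorcet winner is in $r(P)$.

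**Chambers.** Consider the forms $w_{ab}$ and the score differences used by $\bar r$. They are nonzero and vanish at $\vec1$. Their zero sets cut $\mathbb R^q$ into open cones, called *chambers*, on each of which $\bar r$ has a single fixed winner. Let $\mathcal S$ and $\mathcal V$ be the unions of the chambers where CC is satisfied and violated, respectively. Let $\mathcal N$ be the set of points without a Condorcet winner, and put
$$\mathcal U_n=\overline{\mathcal S}\ \text{ for odd }n,\qquad \mathcal U_n=\overline{\mathcal S}\cup\mathcal N\ \text{ for even }n.$$

## 3 The Smoothed Satisfaction of CC

**Strictly positive models.** We first define the constants. For a probability measure $\mu$ on $K$ with mean $\bar\mu$, and $x\in\Delta$, let
$$\Lambda_\mu(\lambda)=\int\log\Big(\sum_Rp_Re^{\lambda_R}\Big)d\mu(p),\qquad f_\mu(x)=\sup_{\lambda\perp\vec1}\big(\lambda\cdot x-\Lambda_\mu(\lambda)\big).$$
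If $\mu$ is the point mass at $\pi$, then $f_\mu(x)$ is the divergence $\mathrm{KL}(x\|\pi)$.

- For each chamber $\mathcal H\subseteq\mathcal V$, let $(x,\pi)$ minimize $\mathrm{KL}(x\|\pi)$ over $(\overline{\mathcal H}\cap\Delta)\times K$, with value $I_{\mathcal H}$. Put $\lambda_R=\log(x_R/\pi_R)-I_{\mathcal H}$ and $k_{\mathcal H}=q-\dim(\overline{\mathcal H}\cap\lambda^\perp)$. Define
$$I=\min_{\mathcal H} I_{\mathcal H},\qquad k=\min\{k_{\mathcal H}:I_{\mathcal H}=I\}.$$
- Let $\mathbf g_\mu$ be a centered Gaussian with covariance $\int(\operatorname{diag}p-pp^\top)\,d\mu(p)$. Let $\mathcal S_\pi$ be the set of $y$ with $\pi+\delta y\in\mathcal S$ for all small $\delta>0$. Define
$$\ell=\inf_\mu\ \inf_{u\in\mathbb R_{\ge0}(K-\bar\mu)}\Pr(u+\mathbf g_\mu\in\mathcal S_{\bar\mu}).$$
- Define the following, which depends on $n$ only through its parity:
$$J=\max_\mu\ \min_{x\in\mathcal U_n\cap\Delta}f_\mu(x).$$

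**Theorem 1 (Smoothed CC: sharp rates).** *Let $r$ be any refinement of a real positional scoring rule or a real MRSE rule, and let $\Pi$ be strictly positive. If $\mathcal V=\emptyset$, then $S_n=1$. Otherwise the following hold for large $n$.*

- **(VL)** *If $K\cap\overline{\mathcal V}=\emptyset$, then $I>0$, $k\ge1$, and $1-S_n=\Theta(n^{-k/2}e^{-nI})$.*
- **(M)** *If $K\subseteq\overline{\mathcal S}$ and $K\cap\overline{\mathcal V}\ne\emptyset$, then $S_n\to\ell$ and $0<\ell<1$.*
- **(U)** *If $K\subseteq\mathcal U_n$ and $K\not\subseteq\overline{\mathcal S}$, so that $n$ is even, then $S_n=\binom n{n/2}2^{-n}+e^{-\Theta(n)}$.*
- **(VU)** *If $K\not\subseteq\mathcal U_n$, then $J>0$ and $c\,n^{-(q-1)/2}e^{-nJ}\le S_n\le C\,n^{-1/2}e^{-nJ}$.*

**Intuitive explanations.** Exactly one case applies for each parity. For integer rules, the conditions are those of [1] in geometric form. In case (U), convexity forces every agent to be a fair coin between two fixed alternatives. The theorem says that the adversary cannot push the satisfaction below the probability that these coins tie.

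**Example 2.** In Example 1, $\pi^1$ has ACWs $2$ and $3$ and plurality winner $1$, so (U) applies.

Under $\pi^2$, alternative $2$ is both the Condorcet winner and the plurality winner. Losing a majority contest has exponent $\frac12\log\frac{16}{15}$, and losing the plurality lead has a larger one. At the dominating point on $w_{23}=0$, alternative $2$ still wins plurality, $3$ beats $1$, and no other form vanishes. Hence $I=\frac12\log\frac{16}{15}$ and $k=1$.

**Finite models.** Write $\widetilde\Theta(n^{-\alpha})$ for a quantity between $cn^{-\alpha}$ and $n^{-\alpha}(\log n)^C$. A *dyadic rational* is an integer divided by a power of $2$.

**Theorem 2 (Smoothed CC: finite $\Pi$).** *Let $r$ be an integer positional scoring rule or an integer MRSE rule, either irresolute or with ties broken by a fixed order. Let $\Pi$ be any finite set of distributions.*

1. *There is $p\ge1$ such that, on each residue class modulo $p$ and for large $n$, $S_n$ is one of*
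$$0,\quad e^{-\Theta(n)},\quad\widetilde\Theta(n^{-\alpha}),\quad\Theta(1)\wedge(1-\Theta(1)),\quad1-\Theta(n^{-\beta}),\quad1-e^{-\Theta(n)},\quad1,$$
*where $\alpha>0$ is rational and $\beta>0$ is a dyadic rational. The middle entry means bounded away from $0$ and $1$.*
2. *Every such $\alpha$ and every such $\beta$ occurs for plurality along odd $n$, for a suitable $m$ and a suitable finite $\Pi$.*
3. *The logarithms cannot be removed. For plurality with $m=21$, some two-element $\Pi$ has $S_n=\Theta((\log n/n)^{1/4})$ along odd $n$.*

The new exponents arise because the adversary gains by using some distributions for only $n^\theta$ agents, with $0<\theta<1$.

**Arbitrary models.** Let $\mathcal D$ be the set of points whose Condorcet winner exists and is not elected by $\bar r$. Let $\Omega$ be the union of the supports of the members of $\Pi$. Let $\mathcal D_\Omega$ be the closure of the set of distributions in $\mathcal D$ supported on $\Omega$.

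**Theorem 3 (Smoothed CC: arbitrary $\Pi$).**

1. *Let $r=\bar r$ have real scores, and let $\Pi$ be arbitrary. If $\mathcal D_\Omega=\emptyset$, then $S_n=1$. Otherwise*
$$\log(1-S_n)=-n\min_{x\in\mathcal D_\Omega,\ \pi\in K}\mathrm{KL}(x\|\pi)+O(\log n).$$
2. *Consider plurality with $m=21$ and odd $n$. For every real $\alpha>0$, some closed $\Pi$ has $S_n=\widetilde\Theta(n^{-\alpha})$. For every $\gamma\in(0,1)$, some closed $\Pi$ has $S_n=e^{-\Theta(n^\gamma)}$.*

The three theorems are proved in Appendix C.

## 4 Beyond CC: A Categorization Lemma Without Positivity

A subset of $\mathbb N^q$ is *Presburger* if it is first-order definable using addition and order. The nonnegative integer points of a finite union of rational polyhedra form such a set.

**Lemma 1 (Categorization lemma for finite $\Pi$).** *Let $\Pi$ be finite and let $\mathcal C\subseteq\mathbb N^q$ be Presburger. There is $p\ge1$ such that, on each residue class modulo $p$ and for large $n$:*

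- *$\inf_{\vec\pi\in\Pi^n}\Pr(X\in\mathcal C)$ is $0$, $e^{-\Theta(n)}$, $\Theta(1)$, or $\widetilde\Theta(n^{-\alpha})$ with $\alpha>0$ rational;*
- *$\sup_{\vec\pi\in\Pi^n}\Pr(X\in\mathcal C)$ is $0$, $e^{-\Theta(n)}$, or $\Theta(n^{-\beta})$ with $\beta\ge0$ a dyadic rational.*

The proof, in Appendix B, compares the probability with the volume of a family of polytopes, and reads the exponents off that volume. The lemma gives the seven cases of Theorem 2 for participation as well, under any resolute rule determined by the signs of finitely many integer forms.

## 5 Future Work

We have not determined the constant factor in (VL), the polynomial factor in (VU), or the possible logarithmic factors in Theorem 2. The constructions in Theorem 2(2) let $m$ grow with the exponent, and it is open which exponents occur for a given $m$. It is also open whether all polynomial exponents are rational when $\Pi$ is semialgebraic.

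## Appendix A. Estimates for PMVs

In this appendix all distributions lie in $\Delta_\epsilon$. *Tilting by $\lambda$* reweights each $\pi_j(R)$ by $e^{\lambda_R}$ and normalizes. For bounded $\lambda$ it preserves strict positivity. If $\mu$ is the empirical measure of $\vec\pi$, then
$$\Pr(X=x)=e^{n\Lambda_\mu(\lambda)-\lambda\cdot x}\Pr\nolimits_\lambda(X=x),\qquad\mathbb E_\lambda X=n\nabla\Lambda_\mu(\lambda).\tag{1}$$
To *round* a vector with integer sum is to move each coordinate by less than $1$ to an integer, keeping the sum. We write $\mathcal H^*=\{\lambda:\lambda\cdot x\ge0\text{ for all }x\in\mathcal H\}$.

**Lemma 2 (Point probabilities).** *Let $q\ge1$, $x\in\mathbb N^q$, $|x|=n\ge0$, and $\rho=\|x-\mathbb EX\|/\sqrt{n+1}$. Then*
$$\Pr(X=x)\le C(n+1)^{-(q-1)/2}e^{-\rho^2/2}.$$
*If $\rho\le L$, then $\Pr(X=x)\ge c_L(n+1)^{-(q-1)/2}$.*

*Proof.* Delete the last coordinate. The characteristic function $\phi$ of a vote satisfies $|\phi(\theta)|^2\le1-2\epsilon^2\sum_R(1-\cos\theta_R)$, so $|\phi(\theta)|\le e^{-c\|\theta\|^2}$ on the torus. Fourier inversion and Taylor expansion give the usual local limit theorem: uniformly in $x$ and $\vec\pi$, the quantity $n^{(q-1)/2}\Pr(X=x)$ is within $o(1)$ of the density at $(x-\mathbb EX)/\sqrt n$ of the centered Gaussian with covariance $\operatorname{Cov}(X)/n$. The eigenvalues of this covariance lie in $[c,1]$.

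This proves the lower bound for large $n$. For bounded $n$, use $\Pr(X=x)\ge\epsilon^n$. It also proves the upper bound without the exponential factor. To obtain that factor, tilt by the bounded vector $\lambda=(x-\mathbb EX)/(n+1)$ and use Hoeffding's lemma, $\log\mathbb Ee^{\lambda\cdot(X-\mathbb EX)}\le n\|\lambda\|^2/4$. ∎

**Lemma 3 (Cones).** *Fix a closed polyhedral cone $\mathcal H\supseteq\mathbb R\vec1$ and $\lambda\in\mathcal H^*$. Put $F=\mathcal H\cap\lambda^\perp$ and $k=q-\dim F$.*

*(a) $\mathbb E[e^{-\lambda\cdot X};X\in\mathcal H]=O(n^{-k/2})$. In particular, a fixed hyperplane containing $\mathbb R\vec1$ has probability $O(n^{-1/2})$.*

*(b) Suppose that $\mathcal H$ is full-dimensional, $\mathbb EX\in F$, and $n$ is large. With probability $\Omega(n^{-k/2})$ we have $X\in\operatorname{int}\mathcal H$, $\lambda\cdot X=O(1)$, and $\|X-\mathbb EX\|=O(\sqrt n)$.*

*Proof.* (a) For $j\ge1$, there are $O((1+t)^k(j\sqrt n)^{q-1-k})$ histograms within $t$ of $\operatorname{span}F$ and within $j\sqrt n$ of $\mathbb EX$. Summing Lemma 2 over $j$ gives
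$$\Pr(\operatorname{dist}(X,F)\le t)\le C(1+t)^kn^{-k/2}.$$
Since $\mathcal H$ is finitely generated, $\lambda\cdot x\ge c\operatorname{dist}(x,F)$ on $\mathcal H$. Now sum over integers $t$.

(b) Fix $v\perp\vec1$ such that the ball of radius $q$ about $v$ lies in $\operatorname{int}\mathcal H$. The cone $F\cap\vec1^\perp$ contains $\Omega(n^{(q-1-k)/2})$ points $y$ of norm at most $\sqrt n$ that are pairwise $2q$ apart. Rounding the points $\mathbb EX+y+v$ gives distinct histograms with the three properties. Apply Lemma 2 to each. ∎

**Lemma 4 (Rate function).** *Write $f=f_\mu$ and $\Lambda=\Lambda_\mu$, and fix $0<\eta\le\epsilon$. The following hold uniformly in $\mu$.*

*(a) For $x\in\Delta_\eta$, the supremum defining $f(x)$ is attained at a unique $\lambda(x)$, and $\nabla\Lambda(\lambda(x))=x$. On $\Delta_\eta$, $f$ is convex with bounded Hessian, $f(\bar\mu)=0$, $f(x)\ge\frac12\|x-\bar\mu\|^2$, and $\|\lambda(x)\|\le C\|x-\bar\mu\|$.*

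*(b) There is $\eta_0\in(0,\epsilon]$ such that, for every closed polyhedral cone $\mathcal H\supseteq\mathbb R\vec1$,*
$$\min_{\mathcal H\cap\Delta}f=\max_{\lambda\in\mathcal H^*}(-\Lambda(\lambda)).$$
*The two sides are attained at some $z\in\Delta_{\eta_0}$ and at $\lambda(z)$, and $\lambda(z)\cdot z=0$.*

*(c) Fix a full-dimensional such $\mathcal H$. Let $\mu$ be the empirical measure of $\vec\pi$, let $z\in\mathcal H\cap\Delta_\eta$, and put $t=nf(z)$. For large $n$, $\Pr(X\in\operatorname{int}\mathcal H)\ge c\,e^{-t-C\sqrt t}$.*

*Proof.* We have $\Lambda(0)=0$ and $\Lambda(\lambda)\ge\max_R\lambda_R+\log\epsilon$. Hence both maximizations are confined to a fixed bounded subset of $\vec1^\perp$. On this set the Hessian of $\Lambda$ is an average of covariance matrices of strictly positive votes, so its eigenvalues on $\vec1^\perp$ lie in $[c,1]$. Legendre duality gives (a).

For (b), let $\lambda$ be a maximizer and put $z=\nabla\Lambda(\lambda)$. This is an average of tilted distributions, so it lies in some fixed $\Delta_{\eta_0}$. The first-order conditions say that $z\in\mathcal H^{**}=\mathcal H$ and $\lambda\cdot z=0$. Thus $f(z)=-\Lambda(\lambda)$, while $f\ge-\Lambda(\lambda)$ on $\mathcal H\cap\Delta$.

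For (c), tilt by $\lambda(z)$, so that the mean becomes $nz$. By Lemma 3(b), applied with the zero vector, the set of $x\in\operatorname{int}\mathcal H$ with $\|x-nz\|=O(\sqrt n)$ has constant tilted probability. On this set the exponent in (1) is $-t-\lambda(z)\cdot(x-nz)\ge-t-C\sqrt t$, by (a). ∎

## Appendix B. Materials for Section 4: Proof of Lemma 1

We use three known facts.

- **(F1)** A Presburger subset of $\mathbb N^d$ is a finite union of sets $b+G\mathbb N^e$, where $b$ and $G$ have entries in $\mathbb N$ and the columns of $G$ are linearly independent [12, 13].
- **(F2)** For each integer matrix $A$ there is $\kappa$ with the following property. If $Az\le b$ has an integer solution and $Az'\le b+h\vec1$ with $h\ge0$, then some integer solution is within $\kappa(1+h)$ of $z'$ [14, 15].
- **(F3)** As $s\to\infty$, a nonnegative semialgebraic function of $s$ is eventually zero or asymptotic to $cs^{-\alpha}$ with $\alpha$ rational (see [16]).

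**Step 1: Separate the types.** Let $\Pi=\{\pi^1,\dots,\pi^t\}$, let $d_\tau$ be the size of the support of $\pi^\tau$, and put $d=\sum d_\tau$. A strategy is a vector $\nu\in\mathbb N^t$ of type counts with $|\nu|=n$. Let $Y_\tau\in\mathbb N^{d_\tau}$ be the histogram of the agents of type $\tau$, and let $Y=(Y_\tau)_\tau$. Define
$$Ny=(|y_\tau|)_\tau,\qquad Z_\tau y=y_\tau-|y_\tau|\pi^\tau,$$
$$\rho(y)=\max_\tau\frac{\|Z_\tau y\|_\infty}{\sqrt{1+|y_\tau|}},\qquad\omega(\nu)=\prod_\tau(1+\nu_\tau)^{(d_\tau-1)/2}.$$
Apply Lemma 2 to each type on its own support. Whenever $Ny=\nu$,
$$\Pr(Y=y)\le\frac{Ce^{-\rho(y)^2/2}}{\omega(\nu)},\qquad\text{and}\qquad\Pr(Y=y)\ge\frac{c_L}{\omega(\nu)}\ \text{ if }\rho(y)\le L.\tag{2}$$

The event $X\in\mathcal C$ is $Y\in\mathcal E$ for a Presburger set $\mathcal E$. By (F1), $\mathcal E=\bigcup_i\mathcal E_i$ with $\mathcal E_i=b_i+G_i\mathbb N^{e_i}$. The sets $N\mathcal E_i$ are Presburger too. So $\mathbb N^t$ is a finite union of sets $Q=\nu^0+A\mathbb N^e$, each of which is contained in or disjoint from each $N\mathcal E_i$. Singletons do not matter for large $n$. For every other $Q$, the large totals $|\nu|$ with $\nu\in Q$ are exactly the large members of one residue class. Let $p$ be a common multiple of the moduli.

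Our lists of rates are closed under minimum and maximum, so we may fix one $Q$. Let $\underline P_n$ and $\overline P_n$ be the minimum and maximum of $\Pr(Y\in\mathcal E)$ over $\nu\in Q$ with $|\nu|=n$. Call $i$ *active* if $Q\subseteq N\mathcal E_i$. If no $i$ is active, both quantities are $0$. From now on assume that some $i$ is active, so that both are at least $e^{-O(n)}$.

Let $\Gamma=A\mathbb R^e_{\ge0}$. Each $\nu\in Q$ with large total is within $O(1)$ of some $\xi\in\Gamma$ with the same total, obtained by rescaling $\nu-\nu^0$. Conversely, by (F2), each $\xi\in\Gamma$ whose total is attained in $Q$ is within $O(1)$ of some $\nu\in Q$ with that total. We call such pairs *matched*. They satisfy $1+\nu_\tau=\Theta(1+\xi_\tau)$.

**Step 2: Compare counts with volumes.** For active $i$, $\xi\in\Gamma$ and $L\ge1$, consider the bounded polytope
$$P_i(\xi,L)=\big\{z\in\mathbb R^{e_i}:z\ge-L\vec1,\ NG_iz=\xi,\ \|Z_\tau G_iz\|_\infty\le L\sqrt{1+\xi_\tau}\ \text{ for all }\tau\big\}.$$
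Let $v_i(\xi,L)$ be its volume in dimension $\dim\ker NG_i$, where volume in dimension $0$ means cardinality. Put $F(\xi,L)=\sum_iv_i(\xi,L)/\omega(\xi)$. Let $M(\nu,L)$ count the $y\in\mathcal E$ with $Ny=\nu$ and $\rho(y)\le L$. We claim that there is $B\ge1$ such that, for all matched pairs,
$$\frac{M(\nu,L)}{\omega(\nu)}\le B\,F(\xi,BL),\qquad F(\xi,1)\le B\,\frac{M(\nu,B)}{\omega(\nu)}.\tag{3}$$

For the first inequality, note that $\nu-Nb_i$ and the columns of $A$ lie in the image of $NG_i$. So some bounded $\zeta$ satisfies $NG_i\zeta=\xi-\nu+Nb_i$. For each counted point $b_i+G_iz$, take the open ball of radius $1/2$ about $z+\zeta$ in the affine space $(NG_i)^{-1}(\xi)$. These balls are disjoint and lie in $P_i(\xi,BL)$.

For the second, the system $z\ge0$, $NG_iz=\nu-Nb_i$ has an integer solution because $i$ is active. By (F2), every point of $P_i(\xi,1)$ is within $O(1)$ of an integer solution $z$, and then $\rho(b_i+G_iz)=O(1)$. Each such $z$ accounts for bounded volume. This proves (3).

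Directly from the definition, $P_i(\xi,L)\subseteq L^2P_i(\xi/L^2,1)$. Hence, term by term,
$$F(\xi,L)\le L^{2d}F(\xi/L^2,1).\tag{4}$$

**Step 3: Extract the rates.** Let $\Phi(s)$ and $\Psi(s)$ be the infimum and supremum of $F(\xi,1)$ over $\xi\in\Gamma$ with $|\xi|=s$. Both are bounded on bounded intervals.

The volume of a polytope with a fixed constraint matrix is piecewise polynomial in the right-hand side. Indeed, on each of finitely many polyhedral cells the vertices are linear functions and one triangulation serves. So $F(\cdot,1)$ is semialgebraic, and by Tarski–Seidenberg so are $\Phi$ and $\Psi$. Thus (F3) applies to them.

By (2) and (3), $\underline P_n\ge c\Phi(n)$ and $\overline P_n\ge c\Psi(n)$. In particular, the exponents given by (F3) are nonnegative. By (2), (3), (4) and Hoeffding's inequality,
$$\underline P_n\le CL^{2d}\,\Phi\Big(\frac n{B^2L^2}\Big)+Ce^{-cL^2}\quad\text{for every }L\ge1,$$
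$$\overline P_n\le C\sum_{L=1}^\infty e^{-(L-1)^2/2}L^{2d}\,\Psi\Big(\frac n{B^2L^2}\Big).$$

If $\Phi$ is eventually zero, take $L=c\sqrt n$ to get $\underline P_n=e^{-\Theta(n)}$. If $\Phi(s)\sim cs^{-\alpha}$ with $\alpha>0$, take $L=C\sqrt{\log n}$ to get $\underline P_n=\widetilde\Theta(n^{-\alpha})$. If $\alpha=0$, the lower bound already gives $\Theta(1)$.

If $\Psi$ is eventually zero, only terms with $L\ge c\sqrt n$ contribute, so $\overline P_n=e^{-\Theta(n)}$. Otherwise $\Psi(s)\sim cs^{-\beta}$, so $\Psi(s)\le Cs^{-\beta}$ for all $s>0$. Then $\overline P_n=\Theta(n^{-\beta})$.

**Step 4: $\beta$ is dyadic.** Fix an active $i$ whose own contribution to $\Psi$ has order $s^{-\beta}$, and drop the index. Let $\mathcal K$ be the polyhedral cone of triples $g=(z,h,w)$ such that $h\ge0$, $\xi:=NGz\in\Gamma$, and all the *slacks*
$$z_j+h,\qquad w_\tau\pm(Z_\tau Gz)_R$$
are nonnegative. Call a set of slacks a *basis* if their linear parts in $z$ form a basis of the dual of $\ker NG$. Put
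$$W(g)=\min_{\text{bases }\mathcal B}\ \prod_{\sigma\in\mathcal B}(1+\sigma(g)).$$
We make two observations.

(i) If $P(\xi,1)\neq\emptyset$, then $v(\xi,1)\le CW(g)$ for some $g\in\mathcal K$ with this $\xi$, $h=1$ and $w_\tau=\sqrt{1+\xi_\tau}$. To see this, maximize each slack over $P(\xi,1)$ and let $z$ be the average of the maximizers. Every slack is then at least a constant fraction of its maximum, and each basis encloses the polytope in a parallelepiped of the required volume.

(ii) If $g\in\mathcal K$, $h+1\le L$ and $w_\tau+1\le L\sqrt{1+\xi_\tau}$ for all $\tau$, then $v(\xi,L)\ge cW(g)$. To see this, choose a basis greedily in increasing order of $\sigma(g)$. On $\ker NG$, every slack is a bounded combination of basis slacks of no larger value. So $P(\xi,L)$ contains a parallelepiped about $z$ with widths $c(1+\sigma(g))$, $\sigma\in\mathcal B$.

Let the nonzero vectors $g_1,\dots,g_M$ generate $\mathcal K$, and write $g=\sum_j(s^{u_j}-1)g_j$ with $u_j\ge0$. For a linear function $l\ge0$ on $\mathcal K$, put $u(l)=\max\{u_j:l(g_j)>0\}$, with $\max\emptyset=0$. Then $1+l(g)=\Theta(s^{u(l)})$. Hence $W(g)/\omega(\xi)=\Theta(s^{\varphi(u)})$, where
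$$\varphi(u)=\min_{\mathcal B}\sum_{\sigma\in\mathcal B}u(\sigma)-\sum_\tau\frac{d_\tau-1}2u(\xi_\tau).$$
Define the compact set
$$\mathcal X=\big\{u\in[0,1]^M:\ u(h)=0,\ \ u(|\xi|)=1,\ \ u(w_\tau)\le u(\xi_\tau)/2\text{ for all }\tau\big\}.$$

We claim that $-\beta=\max_{\mathcal X}\varphi$. Apply (i) to nearly optimal $\xi$ as $s\to\infty$. Each generator has $h$, some $w_\tau$, or some $\xi_\tau$ positive, so $u_j\le1+o(1)$. Any limit point $u$ lies in $\mathcal X$ and has $\varphi(u)\ge-\beta$. Conversely, for $u\in\mathcal X$, the point $g$ has $|\xi|=\Theta(s)$ and satisfies (ii) with a constant $L$. By (4), $\varphi(u)\le-\beta$.

Finally, subdivide $[0,1]^M$ by the hyperplanes $u_j=u_{j'}$ and $u_j=u_{j'}/2$. The set $\mathcal X$ is a union of closed faces. The function $\varphi$ is linear on each face with half-integer coefficients, because the greedy basis attains the minimum and depends only on the order of the $u_j$. So the maximum is attained at a vertex.

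At a vertex, each nonzero coordinate is linked by these equations to a coordinate equal to $1$, since otherwise all coordinates linked to it could be rescaled together. Thus every coordinate is $0$ or a power of $1/2$, and $\beta$ is dyadic. ∎

## Appendix C. Materials for Section 3

### C.1 The Geometry of CC

The following lemma adapts Proposition 2 and Claim 5 of [1].

**Lemma 5.**

*(a) $a\in\bar r(x)$ if and only if $x$ is in the closure of a chamber where $a$ wins.*

*(b) If $r$ violates CC at an $n$-profile, its histogram is in $\overline{\mathcal V}$. If $r$ satisfies CC, the histogram is in $\mathcal U_n$.*

*(c) Every point of $\mathcal N\setminus\overline{\mathcal S}$ has ACWs.*

*Proof.* (a) The "if" direction holds because weak inequalities pass to limits. For the converse, it suffices to find $y$ such that $a$ wins through strict inequalities at $x+\delta y$ for all $\delta>0$.

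For a scoring rule, let $y$ be uniform on the rankings with $a$ first. For an MRSE rule, let $o_1,\dots,o_m=a$ be a valid elimination order at $x$. Take $y=\sum_{j<m}y_j$, where $y_j$ is uniform on the rankings that end in $o_j\succ\dots\succ o_1$. In round $i$, the $y_j$ with $j<i$ score all remaining alternatives equally. The others give $o_i$ a lowest score, and $y_i$ gives it the strictly lowest score.

(b) A Condorcet winner remains one under small perturbations. If CC is violated, apply (a) to any member of $r(P)$. If the Condorcet winner is elected, apply (a) to it. If there is none, the histogram is in $\mathcal N$. For odd $n$ there are no majority ties, so nearby points have no Condorcet winner either, and the histogram is in $\overline{\mathcal S}$.

(c) Suppose that $x\in\mathcal N$ has no ACWs. We orient ties so that every weak Condorcet winner is beaten.

- If there are at least three, orient a cycle through them.
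- If there are two, say $a,b$, then one of them, say $a$, ties a third alternative $o$. Orient $o\to a\to b$.
- If there is one, it ties some alternative, and we let that alternative beat it.

By linear independence of the $w_{ab}$, arbitrarily small perturbations realize these orientations. Hence $x\in\overline{\mathcal S}$. ∎

### C.2 Proof of Theorem 1

If $\mathcal V=\emptyset$, use Lemma 5(b). Otherwise we let the adversary choose from $K$. Let $\mathrm{Sat}$ be the event that CC is satisfied.

**The VL case.** Fix a chamber $\mathcal H\subseteq\mathcal V$ with its $x,\pi,\lambda$. Here $I_{\mathcal H}>0$. Apply Lemma 4(b) to the point mass at $\pi$. Since $\mathrm{KL}(\cdot\|\pi)$ is strictly convex, we get $x=z$, and $\lambda=\lambda(z)$ is a nonzero element of $\overline{\mathcal H}^*$ with $\lambda\cdot x=0$. In particular $k_{\mathcal H}\ge1$.

Optimality of $\pi$ in the convex set $K$ gives $\sum_Rx_Rp_R/\pi_R\le1$ for all $p\in K$. Equivalently, $\sum_Rp_Re^{\lambda_R}\le e^{-I_{\mathcal H}}$, with equality at $p=\pi$. By (1) and Lemma 3(a), every strategy satisfies
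$$\Pr(X\in\overline{\mathcal H})\le e^{-nI_{\mathcal H}}\,\mathbb E_\lambda[e^{-\lambda\cdot X};X\in\overline{\mathcal H}]=O(n^{-k_{\mathcal H}/2}e^{-nI_{\mathcal H}}).$$
If all agents use $\pi$, the tilted mean is $nx$, and Lemma 3(b) gives the matching lower bound on $\Pr(X\in\mathcal H)$. Sum over chambers and use Lemma 5(b).

**The M case.** Lemma 3(b) with $\lambda=0$ shows that $\Pr(X\in\mathcal S)\ge c$ for every strategy. It also shows that $\Pr(X\in\mathcal V)\ge c$ when all agents use a point of $K\cap\overline{\mathcal V}$. It remains to prove that $S_n\to\ell$. By Lemma 3(a), $\Pr(\mathrm{Sat})=\Pr(X\in\mathcal S)+O(n^{-1/2})$.

Consider strategies whose empirical measures $\mu_n$ converge weakly to $\mu$. Put $\pi=\bar\mu$ and $u_n=\sqrt n(\bar\mu_n-\pi)$. Then $X/n\to\pi$ in probability, and $(X-\mathbb EX)/\sqrt n$ converges in law to $\mathbf g_\mu$, which is nondegenerate on $\vec1^\perp$. This convergence is uniform over convex sets [17].

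For $x$ near $\pi$, we have $x\in\mathcal S$ exactly when $x-\pi\in\mathcal S_\pi$. Also, $\mathcal S_\pi$ is a finite disjoint union of convex cones. Therefore
$$\Pr(\mathrm{Sat})=\Pr(u_n+\mathbf g_\mu\in\mathcal S_\pi)+o(1).\tag{5}$$
Since $u_n\in\mathbb R_{\ge0}(K-\pi)$, weak compactness gives $\liminf S_n\ge\ell$.

Conversely, fix $\mu$ and $u=t(p-\bar\mu)$ with $p\in K$ and $t\ge0$. By Carathéodory's theorem we may give $\mu$ finite support without changing its first two moments. Assign $p$ to $\lfloor t\sqrt n\rfloor$ agents, and assign the others in proportion to $\mu$. Then $\mu_n\to\mu$ and $u_n\to u$, so (5) gives $\limsup S_n\le\ell$.

**The U case.** Put $b_n=\binom n{n/2}2^{-n}$. Take any $\pi\in K\setminus\overline{\mathcal S}$. By Lemma 5(c) it has ACWs $a,b$. Let $\mathcal T=\{w_{ab}=0\}$.

Points near $\pi$ and off $\mathcal T$ have a Condorcet winner and lie outside $\overline{\mathcal S}$. So they are outside $\mathcal U_n$, and hence outside $K$. By convexity, $K\subseteq\mathcal T$. Thus every agent prefers $a$ to $b$ with probability exactly $1/2$, and $\Pr(X\in\mathcal T)=b_n$ for every strategy. If all agents use $\pi$, Hoeffding's inequality and Lemma 5(b) give $S_n\le b_n+e^{-\Omega(n)}$.

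For the lower bound, take any strategy, with empirical measure $\mu$, and write $f=f_\mu$. If $\bar\mu\in\overline{\mathcal S}$, then $\Pr(\mathrm{Sat})\ge c$ and we are done. Otherwise use the preceding argument with $\pi=\bar\mu$.

A violation inside $\mathcal T$ has a Condorcet winner $o\notin\{a,b\}$, so it lies in the cone $\mathcal H_o=\mathcal T\cap\{w_{oa}\ge0,\ w_{ob}\ge0\}$. Since $\mathcal S$ is disjoint from $\mathcal T$,
$$\Pr(\mathrm{Sat})\ge b_n+\Pr(X\in\mathcal S)-\sum_o\Pr(X\in\mathcal H_o).\tag{6}$$
Fix $o$. Let $x\in\Delta_{\eta_0}$ be the minimizer of $f$ on $\mathcal H_o\cap\Delta$ from Lemma 4(b), and put $t=nf(x)$. Tilting gives
$$\Pr(X\in\mathcal H_o)\le e^{-t}\Pr\nolimits_{\lambda(x)}(X\in\mathcal T)\le Cn^{-1/2}e^{-t}.\tag{7}$$

We next find a point of $\overline{\mathcal S}$ where $f$ is smaller by a constant factor. Fix $v\perp\vec1$ with $w_{ab}(v)=0$, $w_{oa}(v)=1$ and $w_{ob}(v)=-1$. Put $\rho=\|x-\bar\mu\|$ and
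$$z_\pm=x+\theta(\bar\mu-x)\pm\sqrt q\,\theta\rho\,v.$$
Both points lie in $\mathcal T$, and $w_{oa}(z_+)\ge0$ and $w_{ob}(z_-)\ge0$. For a small constant $\theta>0$ they lie in $\Delta_{\eta_0/2}$, and Lemma 4(a) gives
$$\tfrac12\big(f(z_+)+f(z_-)\big)\le(1-\theta)f(x)+C\theta^2\rho^2\le(1-\theta/2)f(x).$$

Move along the segment from $\bar\mu$ to whichever of $z_\pm$ has the smaller value. Stop at the first point $z$ where $a$ or $b$ ties a third alternative. At $z$, both $a$ and $b$ are weak Condorcet winners, so there is neither a Condorcet winner nor a pair of ACWs. By Lemma 5(c), $z\in\overline{\mathcal S}$. By convexity, $nf(z)\le(1-\theta/2)t$. Lemma 4(c) now yields
$$\Pr(X\in\mathcal S)\ge c\,e^{-(1-\theta/2)t-C\sqrt t}\ge c'e^{-t}.$$

Comparing with (7), the sum in (6) is at most $\frac12\Pr(X\in\mathcal S)$ for large $n$. That probability is positive, hence at least $\epsilon^n$. So $\Pr(\mathrm{Sat})\ge b_n+\epsilon^n/2$.

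**The VU case.** Write $\mathcal U_n$ as a finite union of closed polyhedral cones $\mathcal H_i\supseteq\mathbb R\vec1$. By Lemma 4(b),
$$\min_{\mathcal U_n\cap\Delta}f_\mu=\min_i\max_{\lambda\in\mathcal H_i^*}(-\Lambda_\mu(\lambda)),$$
where $\lambda$ may be restricted to a fixed compact set. This is weakly continuous in $\mu$, so the maximum defining $J$ is attained. A point mass in $K\setminus\mathcal U_n$ shows that $J>0$.

Take an optimal $\mu$ and vectors $\lambda_i\in\mathcal H_i^*$ with $\Lambda_\mu(\lambda_i)\le-J$. These vectors are nonzero. By Carathéodory's theorem, some finitely supported measure has the same values $\Lambda_\mu(\lambda_i)$. Assigning agents in proportion to it changes each $n\Lambda_\mu(\lambda_i)$ by $O(1)$. By (1) and Lemma 3(a), $\Pr(X\in\mathcal H_i)=O(n^{-1/2}e^{-nJ})$. Lemma 5(b) gives the upper bound.

For the lower bound, take any strategy, with empirical measure $\mu$. Some $z\in\mathcal U_n\cap\Delta_{\eta_0}$ has $f_\mu(z)\le J$. We find a histogram $x=nz+O(1)$ at which CC is satisfied.

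- If $z\in\overline{\mathcal S}$, round $nz+v$, with $v$ as in the proof of Lemma 3(b) for a chamber of $\mathcal S$ adjacent to $z$.
- Otherwise $n$ is even and $z$ has ACWs $a,b$. Fix $v\perp\vec1$ with $w_{ab}(v)=0$ and $w_{ao}(v),w_{bo}(v)>q$ for all other $o$. In $nz+v$, the rankings with $a\succ b$ have total weight $n/2$, and so do the remaining ones. Round the two groups separately. The result has ACWs $a,b$, and so has no Condorcet winner.

Tilting by $\lambda(z)$ and applying Lemma 2 gives $\Pr(X=x)\ge c\,n^{-(q-1)/2}e^{-nJ}$. ∎

### C.3 Proof of Theorem 2

For these rules, satisfaction of CC depends only on the signs of finitely many integer forms. Part 1 follows by applying the infimum part of Lemma 1 to the satisfying histograms and the supremum part to the violating ones.

For the examples, we encode majority votes on $k$ binary *issues* as an election.

**Lemma 6 (Encoding).** *Let $\mathcal B\subseteq\{\pm1\}^k$ and $m=2^k+2|\mathcal B|+3$. There is a randomized map from $\{\pm1\}^k$ to rankings with the following property. Apply it independently to any $\sigma^1,\dots,\sigma^n$, with $n$ odd. With probability $1-e^{-\Omega(n)}$, plurality with any tie-breaking satisfies CC if and only if $\operatorname{sign}(\sum_j\sigma^j)\in\mathcal B$.*

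*Proof.* Create a block of alternatives for each $s\in\{\pm1\}^k$, of size three if $s\in\mathcal B$ and size one otherwise. Add three dummies.

Given $\sigma$, order the blocks lexicographically: of two blocks, prefer the one that agrees with $\sigma$ on the first issue where they differ. Order each triple by a uniformly random one of the three rotations of a fixed order. Put a uniformly random dummy first and the other two last.

All plurality winners are dummies. With probability $1-e^{-\Omega(n)}$, each triple forms a majority cycle and each dummy loses to every non-dummy. The block of the majority vector beats every other block. So a Condorcet winner exists exactly when that vector is outside $\mathcal B$, and it is never elected. ∎

The error term is negligible below, so we specify only the distributions of the sign vectors and the set $\mathcal B$.

A *slab* is a pair of issues on which each agent votes $(u+d,u-d)$, where one of $u,d$ is $\pm1$ and the other is $0$. We say that she adds to $U=\sum u$ or to $D=\sum d$. The slab is *open* if both majorities are positive, that is, if $|D|<U$. A *coin* is a uniform sign, and all random choices are independent. A sum of $j$ coins takes each value with probability $O((1+j)^{-1/2})$.

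**The exponent $\beta=A/2^h$, for integers $A,h\ge1$.** Take groups $1,\dots,h$ of $A$ slabs each. CC is violated exactly when all slabs are open. A type consists of a role $i\in\{0,\dots,h\}$ and a sign $e$. An agent of role $i$ acts as follows.

- In each slab of group $i+1$, she adds a coin to $D$.
- In each slab of group $i$, she adds $1$ to $U$ if $i<h$. If $i=h$, she adds $1$ to $U$ with probability $1/3$ and $-1$ otherwise.
- In every other slab, she adds $e$ to $D$.

Suppose that $n_i$ agents have role $i$. Put $x_i=1+n_i$ for $i<h$, and $x_h=1$. A slab of group $i$ is open with probability $O(\min(1,x_i/\sqrt{x_{i-1}}))$. For $i=h$ this uses $\mathbb E\max(U,0)\le Ce^{-cn_h}$.

If $n_h\ge n/(h+1)$, the violation probability is exponentially small. Otherwise $n_j\ge n/(h+1)$ for some $j<h$. Since $\min(1,y)\le y^\theta$ for $\theta\in[0,1]$, the violation probability is at most
$$C\prod_{i>j}\big(x_i/\sqrt{x_{i-1}}\big)^{A2^{i-h}}=C\,x_j^{-A2^{j-h}}=O(n^{-\beta}).$$

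For the matching bound, take $n_i=\Theta(n^{2^{-i}})$ for $i<h$ and $n_h=h+3$. Balance the signs within each role up to one, so that they contribute at most $h+1$ to any $|D|$. Slabs in groups $i<h$ are then open with constant probability. Those in group $h$ are open with probability $\Omega(n^{-2^{-h}})$. Hence $1-S_n=\Theta(n^{-\beta})$.

**The exponent $\alpha=A/(2h)$, for integers $A,h\ge1$.** Again take $h$ groups of $A$ slabs. Add a *test issue* for each $\chi=(\chi_0,\dots,\chi_{h-1})\in\{\pm1\}^h$. CC is satisfied exactly when some test issue has a negative majority, or all slabs of some group are open.

One special type adds $1$ to $U$ in every slab and votes $+1$ on every test. Each other type has a role $i\in\{0,\dots,h-1\}$ and a sign $e$. It adds a coin to $D$ in each slab of group $i+1$, a coin to $U$ in each slab of group $i$, and $e$ to $D$ in the other slabs. It votes $\chi_ie$ on test $\chi$.

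Suppose that $n_*$ agents are special and $n_i$ have role $i$, with signs summing to $E_i$. Put $n_h=0$ and $x_i=1+n_i$. Unless $\sum_i|E_i|<n_*$, some test is negative and CC is satisfied. So assume this inequality.

In a slab of group $i$,
$$D=T+\sum_{j\ne i-1,\,i}E_j,\qquad U=n_*+T',$$
where $T$ and $T'$ are independent sums of $n_{i-1}$ and $n_i$ coins. The slab is open whenever $|T|\le T'+|E_{i-1}|$. We have $\Pr(T'\ge\sqrt{n_i})\ge c$, and $E_{i-1}$ has the same parity as $T$. So the slab is open with probability $\Omega(\min(1,\sqrt{x_i/x_{i-1}}))$.

The product of the $h$ ratios $x_i/x_{i-1}$ is $1/x_0\ge1/(n+1)$. Some ratio is therefore at least $(n+1)^{-1/h}$, and $S_n=\Omega(n^{-\alpha})$.

For the matching bound, take $n_*=1$, even $n_i=\Theta(n^{1-i/h})$ for $i<h$, and all $E_i=0$. All tests are positive. Each slab is open with probability $O(\sqrt{x_i/x_{i-1}})=O(n^{-1/(2h)})$. Hence $S_n=\Theta(n^{-\alpha})$. This proves part 2.

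**The logarithm.** Take one slab and one further issue, with total $W$. CC is satisfied exactly when the slab is open or $W<0$. Here $k=3$ and $|\mathcal B|=5$, so $m=21$. Type $0$ adds a coin to $D$ and a coin to $W$. Type $1$ adds a coin to $U$ and $1$ to $W$.

Suppose that $l$ agents have type $1$. If $l\le c\sqrt{n\log n}$ with $c$ small, the binomial tail gives $\Pr(W<0)\ge n^{-1/5}$. For larger $l$, the slab is open with probability $\Omega(\sqrt{l/n})=\Omega((\log n/n)^{1/4})$. The choice $l=\lceil\sqrt{n\log n}\rceil$ attains this order, because then $\Pr(W<0)\le n^{-1/2}$. This proves part 3. ∎

### C.4 Proof of Theorem 3

**Part 1.** The case $\mathcal D_\Omega=\emptyset$ is immediate. Otherwise, $K$ contains some $\pi^0$ with support $\Omega$. So the minimum is finite, and by lower semicontinuity it is attained at some $(x^*,\pi^*)$. Call its value $I^*$.

Let a strategy have mean $\bar\pi\in K$, and let $x$ be a histogram of positive probability. Put $y_R=x_R/(n\bar\pi_R)$ on the support of $x$, and $y_R=0$ elsewhere. By Markov's inequality and the AM–GM inequality,
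$$\Pr(X=x)\le\frac{\prod_j(\pi_j\cdot y)}{\prod_Ry_R^{x_R}}\le\frac{(\bar\pi\cdot y)^n}{\prod_Ry_R^{x_R}}=e^{-n\,\mathrm{KL}(x/n\|\bar\pi)}.$$
Summing over violating histograms gives $1-S_n\le(n+1)^qe^{-nI^*}$.

For the lower bound, $x^*$ is a limit of distributions in $\mathcal D$ that are supported on $\Omega$ and share one sign pattern of the forms. Let $x'$ be one of them, and let $O$ be the open cone defined by the strict inequalities of that pattern. Then $x^*\in\overline O$.

We have $O\subseteq\mathcal D$. Indeed, $\mathcal D$ is open by Lemma 5(a), and for $y\in O$ the point $x'+\delta y$ has the same signs as $y$ for every $\delta>0$.

Since $x'\in O$, there is $v\in\mathbb N^q$ supported on $\Omega$ whose ball of radius $q$ lies in $O$. Assign $\pi^0$ to $|v|$ agents and $\pi^*$ to the rest. The first group has histogram $v$ with constant probability. By Stirling's formula, the second has a prescribed rounding of $(n-|v|)x^*$ as its histogram with probability at least $n^{-O(1)}e^{-nI^*}$. The total histogram then lies in $O$.

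**Part 2.** Use the slab, the issue $W$, and the set $\mathcal B$ from the proof of Theorem 2(3). Let $g:[0,t_0]\to[0,1/2]$ be continuous, convex and increasing, with $g(0)=0$ and $t_0\le1/2$.

Type $t\in[0,t_0]$ adds a sign of mean $t$ to $W$. Independently, it adds $1$ to $U$ with probability $g(t)$, and otherwise adds a coin to $D$. These types form a closed set $\Pi$.

Let the agents have types $t_j$ with average $\bar t$. Shifting the mean of every agent's sign on $W$ down by $\bar t$ costs divergence $O(n\bar t^2)$. It also makes $W<0$ an event of constant probability. Together with Hoeffding's inequality, this gives
$$c\,e^{-Cn\bar t^2}\le\Pr(W<0)\le e^{-n\bar t^2/2}.$$

Since $n$ is odd, the slab is open with conditional probability $\Theta(\min(1,U/\sqrt n))$ given $U$. Now $U$ is a sum of independent indicators, so $\mathbb EU^2\le\mathbb EU+(\mathbb EU)^2$. The second moment method and Jensen's inequality show that the slab is open with probability $\Theta(\min(1,\mathbb EU/\sqrt n))$.

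By convexity, $\mathbb EU\ge ng(\bar t)$, with equality when the types are identical. Hence, up to the error in Lemma 6,
$$c\min_t\Big[e^{-Cnt^2}+\min\big(1,\sqrt n\,g(t)\big)\Big]\le S_n\le C\min_t\Big[e^{-nt^2/2}+\sqrt n\,g(t)\Big].$$

For $g(t)=t^{2\alpha+1}$, both minima are attained, up to constant factors, at $t=\Theta(\sqrt{\log n/n})$. This gives $S_n=\Theta(n^{-\alpha}(\log n)^{\alpha+1/2})$.

For $g(t)=\exp(-t^{-\kappa})$ with $\kappa=2\gamma/(1-\gamma)$ and $t_0$ small, the two exponents balance at $t=\Theta(n^{-1/(2+\kappa)})$. This gives $S_n=e^{-\Theta(n^\gamma)}$. ∎
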